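\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\G}{\mathbb{G}}
\newcommand{\LG}{L^{\infty}(\mathbb{G})}
\newcommand{\OG}{\mathcal{O}(\mathbb{G})}
\newcommand{\del}{\partial}
\newcommand{\ovtimes}{\mathbin{\overline{\otimes}}}
\newcommand{\atimes}{\otimes_{\mathrm{alg}}}
\newcommand{\bra}[1]{\langle #1 |}
\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\onb}{onb}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\mor}{Mor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rep}{Rep}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}

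\title{A substitute for the Haar state for proper actions\\ on discrete quantum spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Rollier proved that a locally compact quantum group acting properly on a discrete quantum space is algebraic, and that its equivariant representations form a concrete unitary $2$-category from which the action can be reconstructed. We give a short proof. A cutoff function turns the Haar weight into a normal conditional expectation, and this one map yields unitarisability, complete reducibility and conjugates, as the Haar state does for a compact quantum group.
\end{abstract}

\section{Introduction}

The representation theory of a compact quantum group is obtained by averaging operators against the Haar state \cite{Wor98,MVD98}. Averages are intertwiners, the average of a positive invertible operator is invertible, and the average of a compact operator is compact. From this one deduces that representations split into finite dimensional unitary ones, and then that their coefficients span a dense Hopf $*$-algebra, which can be recovered from the concrete representation category \cite{Wor88}.

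Without compactness, the counterpart of this Hopf $*$-algebra is an algebraic quantum group in the sense of Van Daele \cite{VD98}. It need not exist: a classical group has one exactly when it has a compact open subgroup \cite{LVD08}, that is, when it acts properly on a discrete set. Given such an action, equivariant bimodules take the place of representations. They were studied by Arano and Vaes for totally disconnected groups \cite{AV16}, by Rollier and Vaes for quantum automorphism groups of graphs \cite{RV22}, and by De Commer and De Ro in general \cite{DCDR24}.

In \cite{Rol24}, Rollier built algebraic quantum groups from categories of bimodules over a discrete quantum space. In \cite{Rol25}, he proved the converse. For any proper action of a locally compact quantum group $\G$ on a discrete quantum space, the equivariant representations split into irreducible unitary ones of finite type, and these have conjugates. Their coefficients span a dense $*$-subalgebra $\OG \subset \LG$ which is an algebraic quantum group \cite[Theorem 5.2]{Rol25}, and $\G$ and its action can be recovered from the categorical data. The present article gives a simpler proof of all these statements, using no result of \cite{Rol25}.

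Three things make the proof shorter. First, \cite{Rol25} obtains the boundedness of averages from a series of calculations with the coefficients of the action and an orbit equivalence relation. We use a maximum principle instead (lemma \ref{lem:bounded}), and then normalise the average to a conditional expectation $E$. Second, \cite{Rol25} constructs conjugates by implementing the scaling group on each representation with an unbounded operator. We find conjugates inside the regular representation, using only that $E$ is normal (lemma \ref{lem:legs}). The same lemma shows that $\OG$ is self-adjoint, so the unbounded operators, and the formulas for conjugates in terms of them, do not appear here. Third, reconstruction follows from an elementary universal property of $\OG$, with no appeal to the reconstruction theorem of \cite{Rol24}. The categorical data must include the decomposition of $L^2(M) \otimes L^2(M)$, as they do in \cite{Rol24}; see remark \ref{rem:covering}.

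Several ingredients are borrowed. The formula for $E$ is the averaging formula of \cite[Lemma 4.6]{Rol25} with a cutoff function inserted, a classical device for proper actions (see e.g.\ \cite{Tu04}). The Liouville argument in lemma \ref{lem:unit}, the use of $C_r(\G)$ to obtain compact operators, the equivariant version of the regular representation and the local units of $\OG$ also come from \cite{Rol25}.

Section \ref{sc:prelim} collects definitions and general facts that do not depend on properness. In section \ref{sc:action} we construct $E$. In section \ref{sc:rep} we apply it to equivariant representations. Section \ref{sc:alg} contains the main theorem and the reconstruction.

\section{Preliminaries} \label{sc:prelim}

Let $\G$ be a locally compact quantum group \cite{KV00,KV03}, with reduced $C^*$-algebra $C_r(\G)$, coproduct $\Delta$, antipode $S = R \circ \tau_{-i/2}$, left Haar weight $\varphi$ and right Haar weight $\psi = \varphi \circ R$. The domain of a weight is the span of the positive elements on which it is finite. A representation on a Hilbert space $H$ is an invertible $U \in B(H) \ovtimes \LG$ with $(\id \otimes \Delta)U = U_{12}U_{23}$. We view $\xi \in H$ as an operator $\ket{\xi}: \mathbb{C} \to H$ with adjoint $\bra{\xi}$, and write
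\[
U_{\xi,\eta} := (\bra{\xi} \otimes 1)U(\ket{\eta} \otimes 1), \qquad U \times V := U_{13}V_{23}.
\]
The letter $X$ always denotes the right regular representation on $L^2(\G)$. Its coefficients span a norm dense subspace of $C_r(\G)$, and thus a $\sigma$-weakly dense subspace of $\LG$. We use three general facts.
\begin{enumerate}
\item[(F1)] A unitary representation $U$ is a multiplier of $\mathcal{K}(H) \otimes_{\min} C_r(\G)$ and satisfies $S(U_{\xi,\eta}) = (U_{\eta,\xi})^*$. The norm closure of $\{(\id \otimes \omega)U \mid \omega \in \LG_*\}$ is a nondegenerate $C^*$-algebra on $H$. See \cite{Wor96,Kus01}.
\item[(F2)] An isometry $U \in B(H) \ovtimes \LG$ with $(\id \otimes \Delta)U = U_{12}U_{23}$ is unitary \cite[Corollary 4.16]{BDS13}.
\item[(F3)] For a right action $\alpha$ of $\G$ on a von Neumann algebra $M$, the map $(\id \otimes \varphi)\alpha$ is a faithful normal operator valued weight from $M$ to the fixed point algebra $M^{\alpha}$ \cite[Proposition 1.3]{Vae01}.
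\end{enumerate}

\begin{definition}
A \emph{discrete quantum space} $(M,\del)$ is an $\ell^{\infty}$-direct sum $M$ of matrix algebras $M_i = M_{d_i}(\mathbb{C})$, $i \in I$, with a weight $\del(x) = \sum_i d_i \tr(x_i \sigma_i)$, where each $\sigma_i \in M_i$ is positive and invertible and $\tr(\sigma_i^{-1}) = d_i$.
\end{definition}

Write $1_i$ for the unit of $M_i$, $M_0$ for the finitely supported elements, and $\sigma = (\sigma_i)_i$. The letters $p,q$ always denote central projections in $M_0$. Let $L = L^2(M)$ be the completion of $M_0$ for $\langle x,y \rangle = \del(y^*x)$, with modular conjugation $Jx = \sigma^{1/2}x^*\sigma^{-1/2}$. If $e^i_{kl}$ are the matrix units, the elements $d_i^{-1/2} e^i_{kl} \sigma_i^{-1/2}$ form an orthonormal basis $\onb(L)$, and $\sum_{y \in \onb(L)} yy^* = 1$.

\begin{definition}
A \emph{left module} is a Hilbert space $H$ with a normal unital $*$-representation of $M$, which we suppress from the notation. A \emph{bimodule} also carries a commuting normal unital $*$-antirepresentation $\rho$, and we write $\xi \cdot x = \rho(x)\xi$. It is of \emph{finite type} if $pH$ and $H \cdot p$ are finite dimensional for every $p$. In that case we put $H_0 := M_0H = H \cdot M_0$, and $\onb(H)$ denotes a union of orthonormal bases of the spaces $1_iH \cdot 1_j$.
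\end{definition}

The space $L$ is a finite type bimodule with $\rho(x) = Jx^*J$. On a tensor product, $M$ acts from the left on the first leg and from the right on the last leg. Since $\sum_y yy^* = 1$, the maps
\[
l: L \otimes H \to H: x \otimes \xi \mapsto x\xi, \qquad r: H \otimes L \to H: \xi \otimes Jx \mapsto \xi \cdot x^*
\]
are coisometries. For $H = L$, both equal the multiplication map $m$. The relative tensor product $H \otimes_M K \subset H \otimes K$ is the orthogonal complement of the range of
\begin{equation} \label{eq:balance}
r \otimes 1 - 1 \otimes l : H \otimes L \otimes K \to H \otimes K.
\end{equation}
Its unit is $L$: the isometries $l^*$ and $r^*$ have ranges $L \otimes_M H$ and $H \otimes_M L$. It preserves finite type. These are elementary properties of bimodules, for which see \cite[Section 2.1]{Rol24}.

\begin{definition}
An \emph{action} of $\G$ on $(M,\del)$ is an injective normal unital $*$-homomorphism $\alpha: M \to M \ovtimes \LG$ such that $(\id \otimes \Delta)\alpha = (\alpha \otimes \id)\alpha$, and $(\del \otimes \id)\alpha(x) = \del(x)1$ for $x$ in the domain of $\del$. A representation $U$ on a left module is \emph{left equivariant} if it satisfies the first of the relations
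\[
U(x \otimes 1) = \alpha(x)U, \qquad (\rho(x) \otimes 1)U = U\,[(\rho \otimes R)\alpha(x)] \qquad (x \in M).
\]
A representation on a bimodule is \emph{equivariant} if it satisfies both. For equivariant $U$ and $V$, the space $\mor(U,V)$ of \emph{morphisms} consists of the bounded bimodular intertwiners. Subrepresentations, equivalence and irreducibility refer to these morphisms.
\end{definition}

Fix an action $\alpha$. A product $U \times \cdots \times V$ inherits the first relation from $U$ and the second from $V$, whatever the middle factors are. There is also a symmetry between left and right. Give $\overline{H}$ the bimodule structure $x\overline{\xi} \cdot y = \overline{y^*\xi \cdot x^*}$, and let $\top: B(H) \to B(\overline{H})$ be the transposition. The anti-isomorphism $\top \otimes R$ exchanges the two relations. So the \emph{mirror} $\overline{U} := (\top \otimes R)U$ of an equivariant representation is equivariant, and $\overline{U \times V} = \overline{V} \times \overline{U}$ after flipping the legs.

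For $x,y \in M_0$, put $u_{y,x} := (\del(y^*\,\cdot\,) \otimes \id)\alpha(x)$, so that $\alpha(x) = \sum_{y \in \onb(L)} y \otimes u_{y,x}$. Invariance of $\del$ says that the matrix $U_0$ on $L$ with coefficients $u_{y,x}$ is an isometry. By the action property and (F2), it is a unitary representation. It is left equivariant because $\alpha$ is multiplicative.

\begin{lemma} \label{lem:unit}
\begin{enumerate}
\item The span of the $u_{x,y}$ is self-adjoint, $R(u_{x,y}) = u_{Jy,Jx}$, and $U_0$ is equivariant.
\item If $U$ is left equivariant, then $U(l \otimes 1) = (l \otimes 1)(U_0 \times U)$. If $U$ is unitary and equivariant, then $l \in \mor(U_0 \times U,U)$ and $r \in \mor(U \times U_0,U)$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. We may assume that $\sigma x \sigma^{-1} = ax$ and $\sigma y \sigma^{-1} = by$ for scalars $a,b > 0$. Put $c = (a/b)^{1/2}$. Since $\del(\,\cdot\, y) = b^{-1}\del(y\,\cdot\,)$, we have
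\[
S(u_{x,y}) = (u_{y,x})^* = b^{-1}u_{y^*,x^*} = c\,u_{Jy,Jx}.
\]
Applying this twice gives $\tau_{-i}(u_{x,y}) = c^2u_{x,y}$. Hence $z \mapsto c^{-2iz}\tau_z(u_{x,y})$ extends to a bounded entire function of period $i$, which is constant. So $\tau_{-i/2}(u_{x,y}) = c\,u_{x,y}$, and the formula for $R$ follows. It says that the bimodular unitary $\overline{x} \mapsto Jx$ identifies $\overline{U_0}$ with $U_0$. Thus $U_0$ also satisfies the second equivariance relation.

2. Composed with $\ket{x}$ in the first leg, the stated identity reads $U(x \otimes 1) = \alpha(x)U$. The statement about $r$ is the mirror image of the one about $l$.
\end{proof}

For unitary equivariant $U$ and $V$, the map \eqref{eq:balance} is therefore a morphism. So $U \times V$ restricts to a subrepresentation $U \odot V$ on $H \otimes_M K$. The product $\odot$ has unit $U_0$, and the mirror reverses it. We write $\rep_f^{\alpha}(\G)$ for the category of unitary equivariant representations of finite type.

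\section{Properties of the action and the conditional expectation} \label{sc:action}

\begin{definition}[{\cite[Definition 3.1]{Rol25}}] \label{def:proper}
The action $\alpha$ is \emph{proper} if every $u_{x,y}$ belongs to $C_r(\G)$ and to the domain of $\varphi$.
\end{definition}

From now on $\alpha$ is proper. The von Neumann algebra $\End(U_0) = Z(M) \cap M^{\alpha} \subset \ell^{\infty}(I)$ is generated by the indicator functions $1_W$ of the blocks of a partition of $I$. These blocks are the \emph{orbits}.

\begin{lemma} \label{lem:bounded}
For every $i \in I$, the element $h_i := (\id \otimes \varphi)\alpha(1_i)$ is bounded and nonzero.
\end{lemma}
\begin{proof}
Every block $1_jh_i$ is bounded by properness. So by (F3), $h_i$ is a nonzero positive operator affiliated with $M^{\alpha}$. Let $f \in M^{\alpha}$ be its spectral projection for the interval $(\|1_ih_i\|,\infty)$. Then $f1_i = 0$, so $fh_if = (\id \otimes \varphi)\alpha(f1_if) = 0$. Hence $f = 0$.
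\end{proof}

When $M = \mathbb{C}$, the map $E$ below is the slice map of the Haar state.

\begin{proposition} \label{prop:E}
For all left modules $H,K$ there is a normal linear map $E$ from $B(K,H) \ovtimes \LG$ to the left modular operators $K \to H$, unital and completely positive when $H = K$, with the following properties.
\begin{enumerate}
\item[(a)] $E((T \otimes 1)Z(T' \otimes 1)) = TE(Z)T'$ whenever $T,T'$ are left modular.
\item[(b)] If $U,V$ are left equivariant representations on $H,K$ and $T \in B(K,H)$, then $B = E(U(T \otimes 1)V^*)$ satisfies $U(B \otimes 1)V^* = B \otimes 1$.
\item[(c)] $E$ maps $\mathcal{K}(H) \otimes_{\min} \LG$ into $\mathcal{K}(H)$.
\end{enumerate}
Moreover, if $H$ carries a left equivariant representation and $1_iH = 0$, then $1_WH = 0$ for the orbit $W$ of $i$.
\end{proposition}
\begin{proof}
By lemma \ref{lem:bounded}, the formulas
\[
P_i(Z) := (\id \otimes \varphi)\big(\alpha(1_i)Z\alpha(1_i)\big), \qquad E_i(Z) := l(1 \otimes P_i(Z))l^* = \sum_{y \in \onb(L)} yP_i(Z)y^*
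\]
define bounded normal completely positive maps when $H = K$. In general, take a corner of the maps for $H \oplus K$. The values of $E_i$ are left modular because $l$ is, and the formulas show that $E_i$ satisfies (a).

In the situation of (b), put $Z = U(T \otimes 1)V^*$. Then $Y := \alpha(1_i)Z\alpha(1_i) = U(1_iT1_i \otimes 1)V^*$ satisfies $(\id \otimes \Delta)Y = U_{12}Y_{13}V_{12}^*$. Left invariance of $\varphi$ gives $U(P_i(Z) \otimes 1)V^* = P_i(Z) \otimes 1$. By lemma \ref{lem:unit},
\[
U(E_i(Z) \otimes 1)V^* = (l \otimes 1)(U_0 \times U)(1 \otimes P_i(Z) \otimes 1)(U_0 \times V)^*(l^* \otimes 1) = E_i(Z) \otimes 1.
\]
So $E_i$ satisfies (b).

On every left module, $E_i(1)$ is the action of the nonzero positive element $\sum_y yh_iy^* \in M$, which is supported on the orbit $W$ of $i$. This element is central because $E_i(1)$ is left modular, and it is fixed by $\alpha$ by (b) for $U = V = U_0$ and $T = 1$. Hence
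\[
E_i(1) = c_i1_W \quad \text{with } c_i > 0.
\]
This proves the last statement, since $1_iH = 0$ forces $\alpha(1_i) = U(1_i \otimes 1)U^{-1}$ to act as zero.

Now choose one point $i$ in each orbit, and let $E := \sum_i c_i^{-1}E_i$ be the sum over these points. This map is normal, unital and completely positive for $H = K$, and it satisfies (a) and (b). For (c), let $k = pkp$ have finite rank and let $a \in \LG$. Then
\[
P_i(k \otimes a) = \sum_{y,z \in \onb(pL)} \varphi\big(u_{y,1_i}\,a\,(u_{z,1_i})^*\big)\, ykz^*
\]
has finite rank, is supported under $p$, and vanishes unless the orbit of $i$ meets the support of $p$. So $E(k \otimes a)$ has finite rank, and (c) follows by norm density.
\end{proof}

\section{Equivariant representation theory} \label{sc:rep}

\begin{proposition} \label{prop:PW}
Every equivariant representation is equivalent to a unitary one. Every unitary equivariant representation is an orthogonal direct sum of irreducible ones of finite type. The sum is finite if the bimodule $H$ is of finite type and $1_WH \neq 0$ for only finitely many orbits $W$.
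\end{proposition}
\begin{proof}
Let $U$ be equivariant on $H \neq 0$. If $T \in B(H)$ is right modular, then $U(T \otimes 1)U^*$ commutes with $\rho(M) \otimes 1$, so $E(U(T \otimes 1)U^*)$ is bimodular by (a). In particular $B = E(UU^*)$ is bimodular, positive and invertible, and $(B^{-1/2} \otimes 1)U(B^{1/2} \otimes 1)$ is unitary by (b).

Now let $U$ be unitary. The projections onto finite dimensional right submodules of $H$ increase to $1$. As $E$ is normal and unital, one of them, say $T = \rho(q)T$, gives a nonzero positive morphism $B = E(U(T \otimes 1)U^*)$. For every $p$,
\[
\rho(p)B = E\Big(U\Big[\sum_{y \in \onb(qL)} \rho(y)T \otimes R(u_{y,p})\Big]U^*\Big)
\]
is compact, by properness, (F1) and (c). A nonzero spectral projection $1_{[\varepsilon,\infty)}(B)$, with $\varepsilon > 0$, thus cuts out a subrepresentation on which every $\rho(p)$ has finite rank. Applying the same argument to the mirror of this subrepresentation, we find inside it a nonzero subrepresentation of finite type.

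Suppose that $H$ is of finite type and $i \in W$. By the last statement of proposition \ref{prop:E}, every nonzero subrepresentation $K \subset 1_WH$ has $1_iK \neq 0$. So $1_WH$ is a sum of at most $\dim 1_iH$ irreducibles. Zorn's lemma completes the proof.
\end{proof}

For compact $\G$, the representation $U \times X$ has many invariant vectors. The next lemma is the equivariant version of this fact.

\begin{lemma} \label{lem:legs}
Let $U$ be a unitary equivariant representation on $H$ and let $0 \neq \eta \in H$. There are an irreducible $V \in \rep_f^{\alpha}(\G)$ and $s \in \mor(U_0,U \odot V)$ such that $(\bra{\eta} \otimes 1)s \neq 0$.
\end{lemma}
\begin{proof}
The left modular map $T_0: L \to H: x \mapsto x\eta$ satisfies $E(T_0 \otimes 1) = T_0$ and $\bra{\eta}T_0 \neq 0$. So the normal map $Z \mapsto \bra{\eta}E(UZU_0^*)$ is nonzero. It must then be nonzero on some $Z = T \otimes X_{\kappa',\kappa}$. By (b),
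\[
s_0 := E\big((U \times X)(T \otimes \ket{\kappa} \otimes 1)U_0^*\big) : L \to H \otimes L^2(\G)
\]
is a left modular intertwiner from $U_0$ to $U \times X$. By (a), $(\bra{\eta} \otimes \bra{\kappa'})s_0 = \bra{\eta}E(UZU_0^*) \neq 0$.

To make $s_0$ bimodular, consider the equivariant representation $Y = U_0 \times X \times U_0$ and put
\[
s := (r^* \otimes 1 \otimes 1)(s_0 \otimes 1)m^* \in \mor(U_0,U \odot Y).
\]
We have $(1 \otimes \bra{p} \otimes 1 \otimes \bra{p})s = (\rho(p) \otimes 1)s_0\rho(p)$, which tends strongly to $s_0$ as $p \uparrow 1$. Hence $(\bra{\eta} \otimes 1)s \neq 0$. By proposition \ref{prop:PW}, this remains true after projecting onto a suitable irreducible summand $V$ of $Y$.
\end{proof}

\begin{proposition} \label{prop:conj}
For every irreducible $U \in \rep_f^{\alpha}(\G)$, there are an irreducible $V \in \rep_f^{\alpha}(\G)$ and morphisms $s: U_0 \to U \odot V$ and $t: U_0 \to V \odot U$ solving the conjugate equations
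\[
(t^* \odot 1)(1 \odot s) = 1_V, \qquad (s^* \odot 1)(1 \odot t) = 1_U.
\]
\end{proposition}
\begin{proof}
The mirror image of lemma \ref{lem:legs} gives an irreducible $V$ on $K$ and a nonzero $t \in \mor(U_0,V \odot U)$. Choose $\kappa \in K$ and $x \in L$ with $\eta := (\bra{\kappa} \otimes 1)t(x) \neq 0$. For this $\eta$, the lemma gives an irreducible $V'$ on $K'$ and $s \in \mor(U_0,U \odot V')$. Then
\[
f := (t^* \otimes 1)(1 \otimes s): K \otimes L \to L \otimes K'
\]
is nonzero, since $(\bra{x} \otimes 1)f(\ket{\kappa} \otimes 1) = (\bra{\eta} \otimes 1)s$. As $s$ and $t$ are bimodular and map into relative tensor products, $f$ has range in $L \otimes_M K'$ and $f^*$ has range in $K \otimes_M L$. So $f = (t^* \odot 1)(1 \odot s)$ is a nonzero morphism $V \to V'$, invertible by Schur's lemma. Replacing $s$ by $(1 \odot f^{-1})s$ gives the first equation.

The morphism $g = (1 \odot t^*)(s \odot 1) \in \End(U)$ is a scalar. The first equation gives $(g \odot 1)s = (1 \odot t^* \odot 1)(s \odot s) = s$. So $g = 1$, which is the adjoint of the second equation.
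\end{proof}

By Frobenius reciprocity for bimodules, the conjugate equations imply $\dim(1_jK \cdot 1_i) = \dim(1_iH \cdot 1_j)$. So $V$ can be realised on the bimodule $\overline{H}$. Propositions \ref{prop:PW} and \ref{prop:conj} thus show that the finite direct sums of irreducibles form a concrete unitary $2$-category of finite type bimodules \cite[Definition 2.1.13]{Rol24}, with the orbits as $0$-cells. Proposition \ref{prop:PW} also provides a \emph{covering} of $L \otimes L$ by this category, namely a decomposition $U_0 \times U_0 = \bigoplus_n Q_n$ into irreducibles.

The following two remarks are not used in the sequel.

\begin{remark}
The remaining hypothesis of \cite[Theorem 3.0.1]{Rol24} is that $m$ and $D = 1 \otimes \del \otimes 1$ restrict to morphisms. For $m$ this is lemma \ref{lem:unit}. The finitely supported vectors of $F = Q_n \odot Q_{n'} \subset U_0 \times U_0 \times U_0$ lie in $M_0^{\otimes 3}$. On them $D$ is bimodular, so it is a direct sum of maps between finite dimensional spaces and has a blockwise adjoint. Since $u_{q,x} \to \del(x)1$ and $u_{x,q} \to \del(x^*)1$ as $q \uparrow 1$, we get $(U_0 \times U_0)_{v,Dw} = F_{D^*v,w}$ and $(U_0 \times U_0)_{Dw,v} = F_{w,D^*v}$. The eigenspaces of $D^*D$ therefore define orthogonal subrepresentations of $F$. There are finitely many of them, so $D$ is bounded on $F$ and is a morphism.
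\end{remark}

\begin{remark}
It is asked in \cite{Rol25} whether either condition in definition \ref{def:proper} implies the other. Integrability does. It is all that proposition \ref{prop:E} uses. For $0 \neq v \in L$, the normal map $Z \mapsto E(U_0ZU_0^*)v$ is nonzero, so as in lemma \ref{lem:legs} there is an intertwiner $s_0$ from $U_0$ to $U_0 \times X$ with $s_0v \neq 0$. Thus $U_0$ is contained in a multiple of $U_0 \times X$, whose coefficients lie in $C_r(\G)$ by (F1).
\end{remark}

\section{$\G$ as an algebraic quantum group} \label{sc:alg}

\begin{definition}
Let $\OG$ be the span of the coefficients $U_{\xi,\eta}$, where $U \in \rep_f^{\alpha}(\G)$ acts on $H$ and $\xi,\eta \in H_0$.
\end{definition}

\begin{lemma} \label{lem:product}
Let $U,V \in \rep_f^{\alpha}(\G)$ act on $H,K$.
\begin{enumerate}
\item Every finite subset of $H_0 \atimes K_0$ lies in a finite type subrepresentation of $U \times V$.
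\item For $a \in \OG$ and $\xi \in H_0$, the products $aU_{\xi,\zeta}$, $aU_{\zeta,\xi}$, $U_{\xi,\zeta}a$ and $U_{\zeta,\xi}a$ vanish for all but finitely many $\zeta \in \onb(H)$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Decompose $H \otimes K = \bigoplus_n F_n$ by proposition \ref{prop:PW}. The space $pH \otimes (K \cdot p) = \bigoplus_n pF_n \cdot p$ is finite dimensional, so it lies in the sum of finitely many $F_n$.

2. Let $a = V_{\xi',\eta'}$ with $\eta' = \eta' \cdot q$, and let $F$ be a finite type subrepresentation containing $\xi \otimes \xi'$. Choose $p$ with $F \cdot q = pF \cdot q$. All but finitely many $\zeta$ satisfy $p\zeta = 0$. For these, $\zeta \otimes \eta'$ is orthogonal to $F$, so $U_{\xi,\zeta}a = (U \times V)_{\xi \otimes \xi',\zeta \otimes \eta'} = 0$. The other three cases follow by exchanging the two indices, or left and right.
\end{proof}

Recall from \cite{VD94,VD98} that an \emph{algebraic quantum group} is a $*$-algebra $\mathcal{A}$ with nondegenerate product, a coassociative $*$-homomorphism $\Delta$ into the multiplier algebra $\mathcal{M}(\mathcal{A} \atimes \mathcal{A})$, and a nonzero positive left invariant functional, such that
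\[
T_1(a \otimes b) = \Delta(a)(1 \otimes b) \quad \text{and} \quad T_2(a \otimes b) = (a \otimes 1)\Delta(b)
\]
define bijections of $\mathcal{A} \atimes \mathcal{A}$.

\begin{theorem}[{\cite[Theorem 5.2]{Rol25}}] \label{thm:main}
For every proper action of $\G$ on a discrete quantum space, $\OG$ is a strongly dense $*$-subalgebra of $\LG$, contained in the domains of $\varphi$ and $\psi$. The restriction of $\Delta$ makes it an algebraic quantum group, whose invariant functionals are the restrictions of $\varphi$ and $\psi$.
\end{theorem}
\begin{proof}
\emph{Products.} By lemma \ref{lem:product}, $U_{\xi,\eta}V_{\xi',\eta'} = (U \times V)_{\xi \otimes \xi',\eta \otimes \eta'} \in \OG$.

\emph{Adjoints.} Fix $U \in \rep_f^{\alpha}(\G)$ on $H$. Consider the vectors $\eta = (1 \otimes \bra{\kappa})s(x)$, where $V \in \rep_f^{\alpha}(\G)$ acts on $K$, $s \in \mor(U_0,U \odot V)$, $\kappa \in K_0$ and $x \in M_0$. They span a left submodule of $H_0$, which is dense by lemma \ref{lem:legs}. As every $pH$ is finite dimensional, they span $H_0$. The intertwining relation for $s$ can be written $U_{13}^*(s \otimes 1) = V_{23}(s \otimes 1)U_0^*$. Taking coefficients, we get for $\xi = p\xi$ that
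\[
(U_{\eta,\xi})^* = \sum_{y \in \onb(pL)} V_{\kappa,\,(\bra{\xi} \otimes 1)s(y)}\;(u_{x,y})^*.
\]
Here only $y \in pL$ contribute because $s$ is left modular, and $(\bra{\xi} \otimes 1)s(y) \in K_0$ because $s$ is right modular. By lemma \ref{lem:unit}, this finite sum lies in $\OG$.

\emph{Density.} Fix $p \neq 0$ and put $e_q := \del(p)^{-1}u_{p,q} \in \OG$. These positive elements increase to $1$ as $q \uparrow 1$. The element $e_qX_{\kappa,\kappa'}e_q$ is a coefficient of $U_0 \times X \times U_0$, so it lies in the norm closure of $\OG$ by proposition \ref{prop:PW}. Letting $q \uparrow 1$ shows that $\OG$ is strongly dense. In particular its product is nondegenerate.

\emph{Integrability.} By properness and the identity $R(u_{p,q}) = u_{q,p}$, each $e_q$ lies in the domains of $\varphi$ and $\psi$. For $a \in \OG$, lemma \ref{lem:product} gives $a = e_qae_q$ for large $q$. So $a$ lies in both domains.

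\emph{Coproduct.} We have $\Delta(U_{\xi,\eta}) = \sum_{\zeta \in \onb(H)} U_{\xi,\zeta} \otimes U_{\zeta,\eta}$. By lemma \ref{lem:product}, this sum becomes finite when multiplied on either side by $a \otimes 1$ or $1 \otimes a$ with $a \in \OG$. So $\Delta$ maps into the multiplier algebra, and $T_1,T_2$ preserve $\OG \atimes \OG$. They are surjective, since unitarity of $U$ gives
\[
U_{\xi,\eta} \otimes a = T_1\Big(\sum_{\zeta} U_{\xi,\zeta} \otimes (U_{\eta,\zeta})^*a\Big), \qquad
a \otimes U_{\xi,\eta} = T_2\Big(\sum_{\zeta} a(U_{\zeta,\xi})^* \otimes U_{\zeta,\eta}\Big),
\]
where the sums are again finite. They are injective, since the Haar weights are faithful and their invariance gives
\[
(\psi \otimes \id)\big(T_1(w)^*T_1(w)\big) = (\psi \otimes \id)(w^*w), \qquad (\id \otimes \varphi)\big(T_2(w)T_2(w)^*\big) = (\id \otimes \varphi)(ww^*).
\]
Coassociativity, and the positivity, faithfulness and invariance of $\varphi$ and $\psi$, are inherited from $\LG$.
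\end{proof}

We now describe $\OG$ by generators and relations. The unitary $r \otimes l: H \otimes_M (L \otimes L) \otimes_M K \to H \otimes K$ gives
\begin{equation} \label{eq:times}
U \times V \cong \bigoplus_n U \odot Q_n \odot V.
\end{equation}
So the concrete category and its covering of $L \otimes L$ determine the finite type subrepresentations of $U \times V$, and with them all the relations below.

\begin{proposition} \label{prop:universal}
Let $\mathcal{A}$ be an algebra with nondegenerate product, spanned by elements $A^U_{\xi,\eta}$, for $U \in \rep_f^{\alpha}(\G)$ and $\xi,\eta \in H_0$, that are antilinear in $\xi$ and linear in $\eta$. Suppose that
\begin{enumerate}
\item[(i)] $A^V_{\xi,T\eta} = A^U_{T^*\xi,\eta}$ for $T \in \mor(U,V)$;
\item[(ii)] $A^U_{\xi,\eta}A^V_{\xi',\eta'} = A^F_{\xi \otimes \xi',\eta \otimes \eta'}$ for every finite type subrepresentation $F$ of $U \times V$ containing both vectors.
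\end{enumerate}
Then $U_{\xi,\eta} \mapsto A^U_{\xi,\eta}$ defines a homomorphism $\OG \to \mathcal{A}$. Thus $\OG$ is the universal algebra with these properties.
\end{proposition}
\begin{proof}
Only well-definedness needs proof. By (i), passing to a direct sum turns a linear combination of generators into a single generator. So it suffices to show that $U_{\xi,\eta} = 0$ implies $A^U_{\xi,\eta} = 0$. Let $e$ be the projection onto the closure of $\{(\id \otimes \omega)(U)\eta \mid \omega \in \LG_*\}$. Then $e\xi = 0$, and by (F1), $e\eta = \eta$ and $e \otimes 1$ commutes with $U$.

Although $e$ need not be bimodular, $1 \otimes e \otimes 1$ is a morphism of $V \times U \times V'$ for all $V,V' \in \rep_f^{\alpha}(\G)$. By (ii) and lemma \ref{lem:product},
\[
A^V_{\kappa,\theta}\,A^U_{\xi,\eta}\,A^{V'}_{\kappa',\theta'} = A^F_{v,w}, \qquad v = \kappa \otimes \xi \otimes \kappa', \quad w = \theta \otimes \eta \otimes \theta',
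\]
for some finite type $F \subset V \times U \times V'$. The compression $T \in \End(F)$ of $1 \otimes e \otimes 1$ satisfies $Tw = w$ and $T^*v = 0$. So $A^F_{v,w} = 0$ by (i). By nondegeneracy, $A^U_{\xi,\eta} = 0$.
\end{proof}

\begin{corollary} \label{cor:duality}
For proper actions $\alpha,\alpha'$ of $\G,\G'$ on $(M,\del)$, the following are equivalent.
\begin{enumerate}
\item Some quantum group isomorphism $\pi: \LG \to L^{\infty}(\G')$ satisfies $(\id \otimes \pi)\alpha = \alpha'$.
\item Some bijection $U \mapsto U'$ from $\rep_f^{\alpha}(\G)$ to $\rep_f^{\alpha'}(\G')$ preserves the underlying bimodules, the morphism spaces, the product $\odot$ and its unit, and the covering of $L \otimes L$, in the sense that $U_0' \times U_0' = \bigoplus_n Q_n'$.
\end{enumerate}
\end{corollary}
\begin{proof}
Given 1, take $U' = (\id \otimes \pi)U$. Given 2, equation \eqref{eq:times} and proposition \ref{prop:universal}, used in both directions, yield an algebra isomorphism $\pi: \OG \to \mathcal{O}(\G')$ with $\pi(U_{\xi,\eta}) = U'_{\xi,\eta}$. It preserves $\Delta$. It also preserves the involution, because $b_{\zeta} = a(U_{\zeta,\xi})^*$ is the only finitely supported family satisfying $\sum_{\zeta} b_{\zeta}U_{\zeta,\eta} = \langle \eta,\xi \rangle a$ for all $\eta \in H_0$.

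Left invariant functionals on an algebraic quantum group are unique up to a scalar \cite[Theorem 3.7]{VD98}, so $\pi$ preserves the Haar functional after rescaling. By density, $\LG$ acts normally and faithfully on the closure of $\OG$ in the GNS space of $\varphi$, and likewise for $\G'$. Hence $\pi$ extends to the von Neumann algebras. Finally, $(\id \otimes \pi)U_0 = U_0'$ says that $(\id \otimes \pi)\alpha = \alpha'$.
\end{proof}

\begin{remark} \label{rem:covering}
In \cite[Corollary 5.3]{Rol25}, the second condition is phrased as an equivalence of categories implemented by bimodular unitaries. Transporting representations along those unitaries gives a bijection as above. Preservation of the covering is not mentioned there, but it must be read as part of the condition. Indeed, let $\mathbb{Z}/2\mathbb{Z}$ act on $(M_2(\mathbb{C}),2\tr)$ either trivially or by conjugation with $v = \operatorname{diag}(1,-1)$. Multiplying the operator that represents the generator by $\xi \mapsto v\xi \cdot v$ gives a bijection between the two categories. It preserves bimodules, morphisms, $\odot$ and the unit, although the two actions are not isomorphic.
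\end{remark}

\end{document}
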